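\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact asymptotics for alpha-beta pruning on incremental random game trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of alpha-beta pruning on a $d$-ary game tree of depth $n$ whose leaf scores are accumulated from i.i.d.\ edge weights with a bounded density and finite mean. The expected number of leaves read is asymptotic to a constant times $nR^n$. Here $R$ is the principal eigenvalue of an integral operator, and it lies strictly between the best-case rate $\sqrt d$ and Pearl's rate for independent leaves. After division by $nR^n$, the cost converges in distribution to a strictly positive limit. Principal variation search finds the same value at a cost of order $R^n$, so alpha-beta is slower by a factor of order $n$.

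\smallskip
\noindent
\emph{Keywords:} alpha-beta pruning $\cdot$ branching random walk $\cdot$ minimax tree $\cdot$ principal variation search

\noindent
2020 Mathematics Subject Classification: Primary: 68W40; Secondary: 60J80, 68T20
\end{abstract}

\section{Introduction}

This paper gives an average-case analysis of alpha-beta pruning in the incremental model of random game trees with continuous weights, for every degree and for depth tending to infinity. The analysis also shows that, in this model, searching with null windows improves on alpha-beta by a factor that grows linearly with the depth.

\subsection{Model description}

Fix an integer $d\ge2$. The positions of the game of depth $n$ are the words $x=i_1\ldots i_k$ over $\{1,\ldots,d\}$ of length $|x|=k\le n$. The empty word $\varnothing$ is the root, the words of length $n$ are the leaves, and $x|_j:=i_1\ldots i_j$. Let $X(x)$, $x\ne\varnothing$, be independent copies of a real random variable $X$. Two players move alternately, and whoever moves from $x$ to $xi$ receives $X(xi)$ from the opponent. Thus the score of the first player at $x$ is
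\[
S(x):=\sum_{j=1}^{|x|}(-1)^{j-1}X(x|_j).
\]
If $X$ is symmetric, $S$ is an ordinary branching random walk. Put $V(x):=0$ for $|x|=n$ and, for $|x|<n$,
\begin{equation}\label{eq:negamax}
Y(xi):=X(xi)-V(xi),\qquad V(x):=\max_{i\le d}Y(xi),\qquad M(xi):=\max_{j<i}Y(xj),
\end{equation}
with $M(x1):=-\infty$. The minimax value of $x$ is $S(x)+(-1)^{|x|}V(x)$. If $\Psi$ is a functional of the weights, then $[\Psi]_x$ denotes the same functional of the weights strictly below $x$.

All algorithms below scan children from left to right, and their cost is the number of times they read a leaf score.

\emph{Alpha-beta pruning} passes an open interval, the window, to each position it visits. If the root is given the window $I$, then the windows for the values $V(x)$ are
\begin{equation}\label{eq:window}
I(\varnothing)=I,\qquad I(xi)=X(xi)-\big(I(x)\cap(M(xi),\infty)\big),
\end{equation}
and $x$ is visited if and only if $I(x)\neq\emptyset$; see \cite{KM}. The cost is
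\[
N_n(I):=\#\{x:|x|=n,\ I(x)\ne\emptyset\},
\]
which is increasing in $I$. The value of the game is found by starting from $I=\R$, and we write $A_n:=N_n(\R)$.

The \emph{null-window test} with threshold $\gamma\in\R$ only decides on which side of $\gamma$ the value $V(\varnothing)$ lies. It obeys \eqref{eq:window} with $I=\{\gamma\}$, and we write $T_n(\gamma):=N_n(\{\gamma\})$. Ties will have probability zero throughout.

\emph{Principal variation search} \cite{MC}, a relative of Scout \cite{P80} and NegaScout \cite{Re}, combines the two. It proceeds like alpha-beta with $I=\R$, but before searching a child other than the first one, it tests whether that child improves on the current lower bound. We use the basic version, which retains only the yes-or-no outcome of a test. Formally, call the root \emph{principal}. Let $x$ be principal, $|x|<n$ and $I(xi)\ne\emptyset$. If $i=1$, then $xi$ is principal. If $i\ge2$, then a test with threshold $\sup I(xi)$ is run at $xi$, and $xi$ is principal if and only if $V(xi)<\sup I(xi)$. There are no other principal positions. The cost $B_n$ is the number of principal leaves plus the total cost of all tests. A leaf that is read repeatedly is counted each time.

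\section{Main results}

Knuth and Moore \cite{KM} showed that the best-case cost of alpha-beta is of order $d^{n/2}$. For i.i.d.\ continuous leaf scores, Pearl \cite{P82}, completing work in \cite{Ba,FGG,KM}, proved that the $n$th root of the expected cost tends to
\begin{equation}\label{eq:Pearl}
R_*:=\frac{\xi}{1-\xi},\qquad\text{where }\xi\in(0,1)\text{ solves }\xi^d+\xi=1.
\end{equation}
In that model Scout has the same rate \cite{P80}, and no algorithm has a smaller one \cite{Ta}.

Since related positions in real games have similar scores, Fuller, Gaschnig and Gillogly \cite{FGG} proposed in 1973 to accumulate scores along the edges. Newborn \cite{New} analysed alpha-beta on such trees for small fixed depths, and Devroye and Kamoun \cite{DK} studied the linear growth of the root value for i.i.d.\ edge weights. Boige, Boumaza and Scherrer \cite[Section 7]{BBS} record that a general analysis of the incremental model is still missing. Their own results, which are the closest to ours, concern a different dependent model with finitely many possible values. There they prove that alpha-beta and the hardest null-window test have the same exponential rate, and they observe numerically that alpha-beta loses a constant factor against Scout.

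Theorems \ref{Thm:mean} and \ref{Thm:law} below solve the problem for continuous weights, and Theorem \ref{Thm:PVS} shows that the loss is then unbounded. We do not treat discrete weights or heuristic reordering of moves.

\subsection{Preliminaries and assumptions}

Our only assumptions are the following.
\begin{itemize}
\item[(A1)] $X$ has a bounded density $f$.
\item[(A2)] $\E|X|<\infty$.
\end{itemize}
They cover uniform, Gaussian and exponential weights. Let $\Leb^p$ be the Lebesgue spaces on $\R$, and let $\|\cdot\|$ be the norm of $\Leb^\infty$ when applied to functions. Integrals without a specified measure are Lebesgue integrals. Define
\[
Pu(y):=\E[u(X-y)]=\int f(y+z)u(z)\dd z.
\]
The operator $P$ has a symmetric kernel and is a contraction on each $\Leb^p$. It maps bounded functions to uniformly continuous ones. In a product of operators, a function stands for multiplication by that function.

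Let $F_n$ and $G_n$ be the distribution functions of $V(\varnothing)$ and $Y(1)$ in the game of depth $n$. By \eqref{eq:negamax},
\begin{equation}\label{eq:Phi}
G_n=1-PF_{n-1},\qquad F_n=G_n^d=\Phi(F_{n-1}),\qquad\text{where }\Phi(u):=(1-Pu)^d.
\end{equation}
The next two propositions define the constants in our theorems.

\begin{Prop}\label{Prop:value}
There is exactly one distribution function $F$ with $\Phi(F)=F$. The distribution function $G:=F^{1/d}$ has a bounded, continuous and strictly positive density. For some $c\in\R$, $C<\infty$ and $\vartheta\in(0,1)$,
\[
\sup_{y\in\R}|F_n(y+(-1)^nc)-F(y)|\le C\vartheta^n,\qquad n\ge0.
\]
\end{Prop}

Put $a:=1+G+\dots+G^{d-1}$ and $L:=aP$. The function $a$ increases from $1$ to $d$.

\begin{Prop}\label{Prop:R}
The spectral radius $R$ of $L$ on $\Leb^\infty$ satisfies
\[
\sqrt d<R<R_*.
\]
There is a continuous, strictly positive and integrable function $\varphi$, vanishing at $\pm\infty$, with $P(a\varphi)=R\varphi$ and $\int a\varphi^2=1$. In the operator norms of both $\Leb^\infty$ and $\Leb^1$,
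\begin{equation}\label{eq:Pi}
R^{-n}L^n\to\Pi,\qquad\text{where }\Pi u:=a\varphi\int\varphi u.
\end{equation}
\end{Prop}

\subsection{Asymptotics of the mean}

Let
\[
\kappa:=\frac12\int\varphi^2a'\in(0,\infty).
\]

\begin{Thm}\label{Thm:mean}
There is $\tau>0$ such that the following holds with $h:=\tau a\varphi$, $h(\pm\infty):=0$ and $h_n(\gamma):=h(\gamma-(-1)^nc)$. As $n\to\infty$,
\begin{equation}\label{eq:test}
R^{-n}\,\E[T_n(\gamma)]=h_n(\gamma)+o(1)
\end{equation}
uniformly in $\gamma\in\R$, and
\begin{equation}\label{eq:mean}
R^{-n}\,\E[N_n((\alpha,\beta))]=\frac{h_n(\alpha)+h_n(\beta)}2+\kappa n\int_\alpha^\beta h_n+o\big(1+n\min(\beta-\alpha,1)\big)
\end{equation}
uniformly in $-\infty\le\alpha<\beta\le\infty$. In particular,
\[
\E[A_n]\sim\Big(\kappa\int h\Big)\,nR^n.
\]
\end{Thm}

\begin{Rem}
Every fixed window of positive length incurs the factor $n$. The transition to the null window takes place at length $1/n$: for fixed $\gamma$ and $s>0$, the window $(\gamma,\gamma+s/n)$ costs asymptotically $1+\kappa s$ times as much as the test at $\gamma$.
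\end{Rem}

\subsection{Convergence in distribution}

The factor $n$ is present in typical trees, and not only in the mean.

\begin{Thm}\label{Thm:law}
As $n\to\infty$, $A_n/(nR^n)$ converges in distribution, together with its first two moments, to a random variable $W$ with $\E[W]=\kappa\int h$ and $\Prob(W>0)=1$.
\end{Thm}

\subsection{Comparison with principal variation search}

\begin{Thm}\label{Thm:PVS}
There are constants $0<C_1\le C_2<\infty$ such that
\[
C_1R^n\le\E[B_n]\le C_2R^n,\qquad n\ge1.
\]
Moreover, the sequence $\log\big(A_n/(nB_n)\big)$, $n\ge1$, is tight.
\end{Thm}

Remark \ref{Rem:Scout} extends the upper bound to Pearl's original Scout when $d\ge7$.

Section \ref{sec:value} contains the proof of Proposition \ref{Prop:value}. In Section \ref{sec:thresholds} we view the positions visited by a test as a population whose types are thresholds. We study its mean operator, express the cost of alpha-beta through it, and show that the principal positions grow at a strictly smaller rate. The three theorems are deduced in Section \ref{sec:proofs}. Two lemmas on operators are deferred to the appendix. The letter $C$ denotes finite constants which may change from line to line and do not depend on $n$, on the generation, or on the window.

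\section{The value of the game}\label{sec:value}

The map $\Phi$ is Lipschitz on the set of distribution functions, equipped with the uniform norm, and it preserves the subset $\mathcal D$ of those with finite mean. It reverses translations:
\begin{equation}\label{eq:shift}
\Phi\big(H(\cdot-s)\big)=\Phi(H)(\cdot+s).
\end{equation}
Hence $\Phi^2:=\Phi\circ\Phi$ commutes with translations. We combine a Lyapunov functional with local stability modulo translations, a scheme familiar from the theory of bistable fronts \cite{FM,Sa}.

\subsection{A Lyapunov functional}

The functional used here is a continuum version of the one that Marcus and Westervelt \cite{MW} introduced for symmetric networks with parallel updating.

\begin{Lemma}\label{Lem:energy}
Let $H_0\in\mathcal D$ and $H_n:=\Phi^n(H_0)$. Suitable translates of a subsequence of $(H_{2n})$ converge uniformly to a distribution function $H$ with $\Phi^2(H)=H$.
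\end{Lemma}

\begin{proof}
Let $U(p):=\frac d{d+1}p^{1+1/d}-p$ for $p\in[0,1]$. Then $U'(p)=p^{1/d}-1$, $U''\ge1/d$, $U(0)=0$ and $U(1)=-1/(d+1)$. For $H,\tilde H\in\mathcal D$, let $\zeta$ and $\tilde\zeta$ have these distribution functions, with $X,\zeta,\tilde\zeta$ independent. The quantities
\[
J(H):=\int\Big(U(H(y))+\frac{\1_{\{y>0\}}}{d+1}\Big)\dd y,\qquad
\En(H,\tilde H):=\E(X-\zeta-\tilde\zeta)^++J(H)+J(\tilde H)
\]
are finite, and $\En$ is symmetric. For $s\in\R$ we have $\E(s-\zeta-\tilde\zeta)^+=\int H(y)\tilde H(s-y)\dd y$. Hence the first term of $\En$ equals $\int H\,P\tilde H$. Since $PH_n=-U'(H_{n+1})$,
\begin{align}
&\En(H_{n-1},H_n)-\En(H_n,H_{n+1})\notag\\
&\quad=\int\big(U(H_{n-1})-U(H_{n+1})-U'(H_{n+1})(H_{n-1}-H_{n+1})\big)\notag\\
&\quad\ge\frac1{2d}\int(H_{n+1}-H_{n-1})^2.\label{eq:decrease}
\end{align}

To bound $\En$ from below, let $\mu:=\E X$. By Jensen's inequality and the substitution $y\mapsto\mu-y$ in $J(\tilde H)$,
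\[
\En(H,\tilde H)\ge\frac\mu{d+1}+\int w\big(H(y),\tilde H(\mu-y)\big)\dd y,
\]
where $w(p,q):=pq+U(p)+U(q)+1/(d+1)$. The minimum of $w(p,\cdot)$ is attained at $q=(1-p)^d$ and equals $\omega(p)/(d+1)$ with
\[
\omega(p):=1-(1-p)^{d+1}+dp^{1+1/d}-(d+1)p.
\]
We claim that $\omega>0$ on $(0,1)$. We have $\omega(0)=\omega(1)=0$, and $\omega'(p)$ has the sign of $p-\sigma(p)$, where $\sigma(p):=(1-(1-p)^d)^d$. With $s=1-p$ we have $\sigma'(p)=d^2(s-s^{d+1})^{d-1}$, which is strictly unimodal and vanishes at both endpoints. As $\sigma$ fixes $0$ and $1$, the function $p-\sigma(p)$ is first positive and then negative on $(0,1)$. The claim follows.

Thus $\En(H_n,H_{n+1})$ decreases to a finite limit, and $\sup_n\int\omega(H_n)<\infty$. For each $\varepsilon>0$, the length of $\{\varepsilon\le H_n\le1-\varepsilon\}$ is therefore bounded in $n$. So the $H_n$, centred at their medians, are tight. For $n\ge1$ they are Lipschitz with constant $d\|f\|$. Hence a subsequence of the centred $H_{2n}$ converges uniformly to a continuous distribution function $H$. The right-hand side of \eqref{eq:decrease} tends to zero, and Fatou's lemma gives $\Phi^2(H)=H$.
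\end{proof}

\subsection{Stability and uniqueness}

\begin{Lemma}\label{Lem:stable}
Let $H$ be a distribution function with $\Phi^2(H)=H$. Then $H^{1/d}$ has a bounded, continuous and strictly positive density. There is $\varepsilon>0$ such that, for each distribution function $H_0$ with $\|H_0-H\|\le\varepsilon$, the sequence $\Phi^{2n}(H_0)$ converges uniformly and geometrically fast to a translate of $H$.
\end{Lemma}

\begin{proof}
Put $\tilde H:=\Phi(H)$, $b:=dH^{1-1/d}$ and $\tilde b:=d\tilde H^{1-1/d}$. By (A1), $H^{1/d}=1-P\tilde H$ and $\tilde H^{1/d}=1-PH$ have bounded densities $g$ and $\tilde g$. They satisfy
\begin{equation}\label{eq:densities}
H'=bg,\qquad\tilde H'=\tilde b\tilde g,\qquad g=P(\tilde b\tilde g),\qquad\tilde g=P(bg).
\end{equation}
In particular, these four functions are uniformly continuous. Since $b>0$ wherever $g>0$, and likewise for $\tilde b$ and $\tilde g$, we get $\{g>0\}=\{P^2g>0\}$. By Lemma \ref{Lem:PF}(a), $g>0$ everywhere, and so $\tilde g$, $b$ and $\tilde b$ are strictly positive too.

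The map $\Phi^2$ is polynomial on $\Leb^\infty$, and its derivative at $H$ is $Q:=bP\tilde bP$. By \eqref{eq:densities}, $QH'=H'$ and $\int g\,Qu=\int gu$ for $u\in\Leb^\infty$. Since $b(-\infty)=\tilde b(-\infty)=0$, Lemma \ref{Lem:PF}(c) applies with $q=0$ and $\lambda=1$. So there is $l\ge1$ with
\[
\|Q^lu-\theta(u)H'\|\le\|u\|/4\quad\text{for all }u\in\Leb^\infty,\qquad\text{where }\theta(u):=\frac{\int gu}{\int gH'}.
\]
Now $\Phi^{2l}(H+u)=H+Q^lu+O(\|u\|^2)$ and $H(\cdot+\theta)=H+\theta H'+o(|\theta|)$ in $\Leb^\infty$. Hence, for $\|u\|\le\varepsilon$ with $\varepsilon$ small,
\[
\|\Phi^{2l}(H+u)-H(\cdot+\theta(u))\|\le\|u\|/2,\qquad|\theta(u)|\le C\|u\|.
\]
As $\Phi^2$ commutes with translations, this estimate can be iterated. The errors and the successive shifts both decay geometrically. This proves convergence along multiples of $2l$, and the Lipschitz property of $\Phi$ covers the remaining even indices.
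\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:value}]
Consider the translation classes of distribution functions fixed by $\Phi^2$. The basin of a class is the set of $H_0\in\mathcal D$ for which $\Phi^{2n}(H_0)$ converges uniformly to a member of the class. The basins are disjoint. By Lemmas \ref{Lem:energy} and \ref{Lem:stable}, they cover $\mathcal D$ and the convergence is geometric. By Lemma \ref{Lem:stable} and the continuity of $\Phi$, they are open in $\mathcal D$. None is empty, because $\mathcal D$ is uniformly dense in the set of distribution functions. Since $\mathcal D$ is convex, hence connected, there is exactly one class.

If $H$ belongs to this class, so does $\Phi(H)$, say $\Phi(H)=H(\cdot-s)$. By \eqref{eq:shift}, $F:=H(\cdot-s/2)$ is the only translate of $H$ fixed by $\Phi$. Finally, $F_{2n}\to F(\cdot-c)$ geometrically for some $c$, and then $F_{2n+1}\to F(\cdot+c)$ geometrically.
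\end{proof}

From now on we give the leaves the terminal value $V(x)=-c$ instead of $0$. This adds the constant $-(-1)^nc$ to all leaf scores. It translates windows and thresholds accordingly, and it changes neither $A_n$ nor $B_n$. With this normalization, we have to prove Theorem \ref{Thm:mean} with $h$ in place of $h_n$, and by \eqref{eq:Phi} we have
\begin{equation}\label{eq:Gn}
\|F_n-F\|+\|G_n-G\|\le C\vartheta^n.
\end{equation}

\section{The population of thresholds}\label{sec:thresholds}

\subsection{The mean operator}

The inequality $R>\sqrt d$ provides the spectral gap on which everything else rests. It is analogous to the existence of a bound state for an attractive potential on the line \cite{Si}.

\begin{proof}[Proof of Proposition \ref{Prop:R}]
We define $R$ as the maximum of the spectrum of the self-adjoint operator $\hat L:=\sqrt a\,P\sqrt a$ on $\Leb^2$. Once \eqref{eq:Pi} is proved, this agrees with the definition in the proposition.

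\emph{Step 1: $R>\sqrt d$.} We have
\begin{equation}\label{eq:identities}
PF=1-G,\qquad P(1-F)=G,\qquad a(1-G)=1-F.
\end{equation}
Hence $u:=1-F+\sqrt d\,F$, which takes values in $[1,\sqrt d]$, satisfies
\[
e:=aPu-\sqrt d\,u=aG-dF=\sum_{j=1}^d(G^j-G^d)>0.
\]
Let $\chi(y):=(1-|y|/r)^+$ and $v:=\chi u$. The symmetry of $P$ gives
\[
\int vPv-\sqrt d\int\frac{v^2}a=\int\frac{\chi^2ue}a-\frac12\iint f(y+z)u(y)u(z)(\chi(y)-\chi(z))^2\dd y\dd z.
\]
The first term on the right is positive and increases with $r$. Since $\chi$ is even, the double integral is at most
\[
d\,\E\int(\chi(y)-\chi(y-X))^2\dd y\le2d\,\E\big[|X|\min(1,|X|/r)\big],
\]
which tends to $0$ as $r\to\infty$ by (A2). So for large $r$ the Rayleigh quotient of $\hat L$ at $v/\sqrt a$ exceeds $\sqrt d$.

\emph{Step 2: the eigenfunction.} Let $\1_r$ be the indicator of $\{|y|>r\}$. By Lemma \ref{Lem:PF}(b) with $b_1=b_2=a$, we can fix $r$ so large that
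\begin{equation}\label{eq:qr}
q_r:=\max\big(\|aP(a\1_r)\|,\ \|\1_r\,aPa\|\big)<R^2,
\end{equation}
where $Pa$ is the image of the function $a$. The Cauchy--Schwarz inequality gives $|\hat L(\1_rw)|^2\le aP(a\1_r)\,P(|w|^2)$ for $w\in\Leb^2$. So $\hat L\1_r$ has norm at most $\sqrt{q_r}<R$. The operator $\hat L(1-\1_r)$ is Hilbert--Schmidt, because $f\in\Leb^2$. Thus $R$ is outside the essential spectrum and is an eigenvalue of $\hat L$. If $w$ is a normalized eigenfunction, then $|w|$ also maximizes the Rayleigh quotient, so we may take $w\ge0$.

The function $\varphi:=w/\sqrt a$ satisfies $P(a\varphi)=R\varphi$ and $\int a\varphi^2=1$. Being a convolution of two $\Leb^2$ functions, it is continuous and vanishes at infinity. It is strictly positive by $R^2\varphi\ge P^2\varphi$ and Lemma \ref{Lem:PF}(a). To see that it is integrable, write
\[
\varphi=\Gamma\varphi+\varphi_0,\qquad\Gamma:=R^{-2}PaPa\1_r,\qquad\varphi_0:=R^{-2}PaP\big(a(1-\1_r)\varphi\big)\in\Leb^1\cap\Leb^\infty.
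\]
By \eqref{eq:qr}, the operator $\Gamma$ has norm less than $1$ on $\Leb^\infty$ and on $\Leb^1$. Hence $\varphi=\sum_{j\ge0}\Gamma^j\varphi_0\in\Leb^1$.

We have $L(a\varphi)=Ra\varphi$ and $\int\varphi\,Lw=R\int\varphi w$ for $w\in\Leb^\infty$. Lemma \ref{Lem:PF}(c) with $q=d$ and $\lambda=R^2$ yields \eqref{eq:Pi} on $\Leb^\infty$ for even $n$, and $L\Pi=R\Pi$ gives it for odd $n$. The adjoints of $L$ and $\Pi$, considered on $\Leb^1$, are $a^{-1}La$ and $a^{-1}\Pi a$. So \eqref{eq:Pi} holds on $\Leb^1$ too.

\emph{Step 3: $R<R_*$.} Now let $v:=d(1-F)+R_*^2F$. By \eqref{eq:identities}, $(1-G)(R_*v-Lv)=\Lambda(G)$, where
\[
\Lambda(p):=R_*(1-p)\big(d+(R_*^2-d)p^d\big)-(1-p^d)\big(R_*^2-(R_*^2-d)p\big).
\]
Clearly $\Lambda(1)=0$. Using $1-\xi^d=\xi=R_*(1-\xi)$ and $\xi^{d-1}=1/R_*$, we find
\[
\Lambda(\xi)=0,\qquad\Lambda'(\xi)=(R_*^2-d)\big(\xi-R_*(1-\xi)\big)=0.
\]
Also $\Lambda(0)=R_*(d-R_*)>0$, since $R_*=1+\xi+\dots+\xi^{d-1}$. The polynomial $\Lambda$ has at most four monomials. By Descartes' rule of signs, it has at most three positive roots, counted with multiplicity. So $\Lambda>0$ on $[0,1)\setminus\{\xi\}$, and $Lv<R_*v$ except at one point. Integration against $\varphi$ gives $R\int\varphi v<R_*\int\varphi v$.
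\end{proof}

Define
\[
a_m:=1+G_m+\dots+G_m^{d-1},\qquad L_m:=a_mP,\qquad L_m':=a_m'P.
\]
By (A1), $0\le a_m'\le C$, and $\int a_m'=d-1$. By \eqref{eq:Gn}, $L_m\to L$ geometrically fast in the operator norms of $\Leb^\infty$ and $\Leb^1$. Lemma \ref{Lem:products} and \eqref{eq:Pi} therefore show that, in both norms,
\begin{equation}\label{eq:products}
\begin{gathered}
\|L_n\cdots L_{m+1}\|\le CR^{n-m}\quad\text{for }0\le m\le n,\\
R^{m-n}L_n\cdots L_{m+1}\to\Pi\quad\text{as }\min(m,n-m)\to\infty.
\end{gathered}
\end{equation}

\begin{Lemma}\label{Lem:test}
Let $t_n(\gamma):=\E[T_n(\gamma)]$.
\begin{itemize}
\item[(a)] $t_n=L_n\cdots L_11$, and $R^{-n}t_n\to h=\tau a\varphi$ uniformly, for some $\tau>0$.
\item[(b)] For each integer $p\ge1$ there is $C_p<\infty$ with $\E[T_n(\gamma)^p]\le C_pR^{pn}$ for all $n$ and $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq:window},
\begin{equation}\label{eq:Trec}
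T_n(\gamma)=\sum_{i=1}^d\1_{\{M(i)<\gamma\}}T^{(i)},\qquad T^{(i)}:=[T_{n-1}]_i(X(i)-\gamma).
\end{equation}
The $T^{(i)}$ are independent, $T^{(i)}$ is independent of $M(i)$, and $\Prob(M(i)<\gamma)=G_n(\gamma)^{i-1}$. Hence $t_n=L_nt_{n-1}$.

By \eqref{eq:products}, the functions $u_n:=R^{-n}t_n$ are uniformly bounded, and
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\|u_n-\Pi u_m\|=0.
\]
So $(u_n)$ is a Cauchy sequence whose limit has the form $\tau a\varphi$ with $\tau\ge0$. Since $t_m\ge1$, we have $u_n\ge R^{-n}L_n\cdots L_{m+1}1$. For a large fixed $m$ and all large $n$, the norm of the right-hand side is at least $R^{-m}\|\Pi1\|/2$. Thus $\tau>0$.

For (b) we use induction on $p$. Let $p\ge2$ and $v_n(\gamma):=\E[T_n(\gamma)^p]$. Expand the $p$th power of \eqref{eq:Trec} and drop the indicators in the mixed terms. Independence and the induction hypothesis give $v_n\le L_nv_{n-1}+CR^{pn}$. By \eqref{eq:products}, $\|v_n\|\le C\sum_{m=0}^nR^{n-m}R^{pm}\le C_pR^{pn}$.
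\end{proof}

\subsection{Counting endpoints}\label{subsec:endpoints}

Fix $x=i_1\ldots i_k$ with $1\le k\le n$, and write $X_j:=X(x|_j)$ and $M_j:=M(x|_j)$. The variables $X_1,\ldots,X_k,M_1,\ldots,M_k$ depend on disjoint sets of weights and are therefore independent. Moreover, $\Prob(M_j<y)=G_{n-j+1}(y)^{i_j-1}$. For $\gamma\in\R$ put $\gamma_0:=\gamma$ and $\gamma_j:=X_j-\gamma_{j-1}$, and let
\[
D(x):=\{\gamma\in\R:\gamma_{j-1}>M_j\text{ for }j=1,\ldots,k\}.
\]
Each $\gamma_j$ is an affine function of $\gamma$ with slope $\pm1$, so $D(x)$ is an open interval. Induction in \eqref{eq:window} gives $I(x)=\{\gamma_k:\gamma\in I\cap D(x)\}$. Thus $x$ is visited if and only if $I$ meets $D(x)$. This is the classical visiting criterion \cite{Ba,FGG,KM}. We count the nonempty intervals by their endpoints. An endpoint can originate at any level, and this is the source of the factor $n$.

\begin{Lemma}\label{Lem:endpoints}
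Let $I=(\alpha,\beta)$, let $N_{n,k}(I)$ be the number of visited positions in generation $k$, and let $t_{n,k}:=L_n\cdots L_{n-k+1}1$, extended to $\pm\infty$ by continuity. Then
\begin{equation}\label{eq:exact}
2\,\E[N_{n,k}(I)]=t_{n,k}(\alpha)+t_{n,k}(\beta)+\sum_{m=n-k+1}^n\int_IL_n\cdots L_{m+1}L_m'L_{m-1}\cdots L_{n-k+1}1.
\end{equation}
In particular,
\begin{equation}\label{eq:kRk}
\E[N_{n,k}(\R)]\le CkR^k,\qquad1\le k\le n.
\end{equation}
\end{Lemma}

\begin{proof}
If $i_j\ge2$, let $\theta_j$ be the value of $\gamma$ for which $\gamma_{j-1}=M_j$. Let $D_j(x)$ be defined like $D(x)$, but without the $j$th constraint. Given $X_1,\ldots,X_k$, the $\theta_j$ are independent and have densities. So almost surely they differ from each other and from $\alpha$ and $\beta$. Write $\pm\infty\in D(x)$ if $D(x)$ is unbounded in the corresponding direction. A nonempty open interval has two endpoints, whence almost surely
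\begin{equation}\label{eq:two}
2\cdot\1_{\{I\cap D(x)\ne\emptyset\}}=\1_{\{\alpha\in D(x)\}}+\1_{\{\beta\in D(x)\}}+\sum_{j:\,i_j\ge2}\1_{\{\theta_j\in I\cap D_j(x)\}}.
\end{equation}
Conditioning on $X_1,\ldots,X_k$ gives
\begin{align*}
\Prob(\gamma\in D(x))&=\E\prod_{l=1}^kG_{n-l+1}(\gamma_{l-1})^{i_l-1},\\
\Prob(\theta_j\in I\cap D_j(x))&=\int_I\E\Big[\big(G_{n-j+1}^{i_j-1}\big)'(\gamma_{j-1})\prod_{l\ne j}G_{n-l+1}(\gamma_{l-1})^{i_l-1}\Big]\dd\gamma.
\end{align*}
The law of $(X_1,\ldots,X_k)$ does not depend on $x$, and $(\gamma_j)$ is a Markov chain with transition operator $P$. Summation over $i_1,\ldots,i_k$ turns the first expression into $t_{n,k}(\gamma)$, and the second into the term $m=n-j+1$ of \eqref{eq:exact}. Finally, $L_m'$ maps $\Leb^\infty$ to $\Leb^1$ with norm $d-1$, so \eqref{eq:kRk} follows from \eqref{eq:products}.
\end{proof}

\subsection{The embedded tree of principal positions}

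Whether a position is principal depends on its own subtree, so the principal positions do not form a branching process. We dominate them by a population whose mean is again given by a product of operators. Let $Z_{n,k}$ be the number of principal positions in generation $k$.

\begin{Prop}\label{Prop:principal}
There is $\rho<R$ such that $\E[Z_{n,k}]\le C\rho^k$ for $0\le k\le n$.
\end{Prop}

\begin{proof}
Keep the notation of Section \ref{subsec:endpoints}. Group the levels $1,\ldots,k$ into blocks $\{1,2\},\{3,4\},\ldots$, leaving the last level unpaired if $k$ is odd. Consider a block $\{j,j+1\}$ and let $z:=x|_{j-1}$. Call the block \emph{refuted} if
\[
x|_{j+1}=z21\qquad\text{and}\qquad Y(z22)>X_j-M_j.
\]
In this case $V(z2)>X_j-M_j\ge\sup I(z2)$, so neither $z2$ nor $x$ is principal. Also, $D(x)\neq\emptyset$ if $x$ is principal. Considering the right endpoint of $D(x)$, we get, almost surely,
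\begin{equation}\label{eq:dominate}
\1_{\{x\text{ principal}\}}\le\1_{\{+\infty\in D(x)\}}+\sum_{l:\,i_l\ge2}\1_{\{\theta_l\in D_l(x),\text{ no block avoiding }l\text{ is refuted}\}}.
\end{equation}
The positions $z22$ used here branch off to the right of the path to $x$. So the variables $Y(z22)$ are independent of each other and of all $X_j$ and $M_j$.

Condition on $X_1,\ldots,X_k$, and let $m:=n-j+1$ and $y:=\gamma_{j-1}$. Take the probability that both constraints of the block $\{j,j+1\}$ hold and that the block is not refuted, and sum it over $(i_j,i_{j+1})$. The result is $a_m(y)a_{m-1}(X_j-y)-\delta_m(y,X_j)\ge0$, where
\[
\delta_m(y,s):=\int_{-\infty}^y\big(1-G_{m-1}(s-v)\big)\dd G_m(v).
\]
So the block is represented by the positive operator
\[
K_mu(y):=L_mL_{m-1}u(y)-\E\big[\delta_m(y,X_1)\,u(y-X_1+X_2)\big].
\]
As in the proof of Lemma \ref{Lem:endpoints}, the expectation of the $l$th summand in \eqref{eq:dominate}, summed over $x$, equals the term $m=n-l+1$ of \eqref{eq:exact} with $I=\R$, except that the factor $L_rL_{r-1}$ of every block avoiding $l$ is replaced by $K_r$.

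Define $\delta$ and $K$ in the same way with $G$ and $L$ in place of $G_m,G_{m-1}$ and $L_m,L_{m-1}$. Integration by parts and \eqref{eq:Gn} give $\sup|\delta_m-\delta|\le C\vartheta^m$. Hence $K_m\to K$ geometrically fast on $\Leb^\infty$ and on $\Leb^1$. We claim that the spectral radius of $K$ is less than $R^2$ on both spaces.

Since $0\le K\le L^2$, the functions $\psi_j:=R^{-2j}K^j(a\varphi)$ decrease to some $\psi\ge0$ with $K\psi=R^2\psi$. Consequently $\int\varphi\,(L^2-K)\psi=0$. The density of $G$ is strictly positive, so $\delta>0$ everywhere. It follows that $\psi=0$ almost everywhere, and hence
\[
R^{-2j}\,\Pi K^j\Pi=\Big(\int\varphi\psi_j\Big)\Pi\to0.
\]
Fix $j$ such that this operator has norm less than $1$ on both spaces. We have $0\le K^{j+2r}\le L^{2r}K^jL^{2r}$, and the norm is monotone on positive operators. By \eqref{eq:Pi}, $\|K^{j+2r}\|<R^{2(j+2r)}$ on both spaces for large $r$. This proves the claim.

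Choose $\rho_0\in(\sqrt d,R)$ such that $\rho_0^2$ exceeds both spectral radii. By Lemma \ref{Lem:products}, applied to $K/\rho_0^2$, a product $K_mK_{m-2}\cdots$ of $r$ factors has norm at most $C\rho_0^{2r}$ on both spaces. In the $l$th term we use the $\Leb^\infty$ bound to the right of the differentiated operator and the $\Leb^1$ bound to its left. At most three levels are not covered by the factors $K_r$, so this term is at most $C\rho_0^k$. The first indicator in \eqref{eq:dominate} contributes $t_{n,k}(+\infty)=d^{\lceil k/2\rceil}$. Thus $\E[Z_{n,k}]\le C(k+1)\rho_0^k$, and any $\rho\in(\rho_0,R)$ will do.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Asymptotics of the mean}

\begin{proof}[Proof of Theorem \ref{Thm:mean}]
Relation \eqref{eq:test} is Lemma \ref{Lem:test}(a). Let $I=(\alpha,\beta)$ and $\ell:=\min(\beta-\alpha,1)$, and take $k=n$ in \eqref{eq:exact}. All estimates below are uniform in $I$. The two boundary terms contribute $R^n(h(\alpha)+h(\beta)+o(1))$.

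Let $L_j^*:=Pa_j$, the adjoint of the operator $L_j$ on $\Leb^1$. The $m$th term of the sum in \eqref{eq:exact} is
\[
e_{m,n}:=\int s_{m,n}\,(Pt_{m-1})\,a_m',\qquad\text{where }s_{m,n}:=L_{m+1}^*\cdots L_n^*\1_I.
\]
By (A1), the function $w_n:=L_n^*\1_I$ satisfies $\|w_n\|\le C\ell$. Hence \eqref{eq:products} gives $\|s_{m,n}\|\le C\ell R^{n-m}$ for $m<n$. For $m=n$ we use $\int_Ia_n'\le C\ell$ instead. In both cases
\begin{equation}\label{eq:ebound}
0\le e_{m,n}\le C\ell R^n.
\end{equation}
Since $\varphi\in\Leb^1\cap\Leb^\infty$,
\[
\int a\varphi\,w_n=R\int_Ia_n\varphi=R\int_Ia\varphi+o(\ell).
\]
The adjoint of $\Pi$ is $u\mapsto\varphi\int a\varphi u$. So \eqref{eq:products} and Lemma \ref{Lem:test}(a) show that, in the uniform norm, as $\min(m,n-m)\to\infty$,
\[
R^{m-n}s_{m,n}=\varphi\int_Ia\varphi+o(\ell),\qquad R^{-m}Pt_{m-1}=\tau\varphi+o(1).
\]
By \eqref{eq:Gn}, the measures $a_m'(y)\dd y$ converge weakly to $a'(y)\dd y$. Hence $\int\varphi^2a_m'\to2\kappa$, and
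\[
R^{-n}e_{m,n}=2\kappa\int_Ih+o(\ell)\qquad\text{as }\min(m,n-m)\to\infty.
\]
Together with \eqref{eq:ebound}, this gives $R^{-n}\sum_{m=1}^ne_{m,n}=2\kappa n\int_Ih+o(n\ell)$, which proves \eqref{eq:mean}.
\end{proof}

\subsection{Convergence in distribution}

The costs incurred in different subtrees are dependent. We handle this by revealing the subtrees in an order that produces martingale differences, a device used for general branching processes by Nerman \cite{Ner}.

\begin{Lemma}\label{Lem:L2}
The sequence $A_n/(nR^n)$ is bounded in $L^2(\Prob)$. With
\[
W_{n,k}:=\kappa R^{-k}\sum_{|x|=k}\int_{I(x)}h,
\]
where $I(\varnothing)=\R$, we have for each $k\ge1$
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\E\Big[\Big(\frac{A_n}{nR^n}-W_{n,k}\Big)^2\Big]\le CkR^{-k}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $n>k$ and $\nu_m(I):=\E[N_m(I)]$, with $\nu_m(\emptyset)=0$. We have
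\[
A_n=\sum_{|x|=k}[N_{n-k}]_x(I(x)).
\]
Reveal first the weights of generations $1,\ldots,k$, and then the subtrees of the positions in generation $k$, from left to right. The window $I(x)$ is known before the subtree of $x$ is revealed, and that subtree is independent of the past. So the variables $[N_{n-k}]_x(I(x))-\nu_{n-k}(I(x))$ are martingale differences. They vanish if $I(x)=\emptyset$, and their conditional variances are at most $\E[A_{n-k}^2]$. By \eqref{eq:kRk},
\begin{equation}\label{eq:variance}
\E\Big[\Big(A_n-\sum_{|x|=k}\nu_{n-k}(I(x))\Big)^2\Big]\le CkR^k\,\E[A_{n-k}^2].
\end{equation}
Put $r_n:=\E[A_n^2]^{1/2}/(nR^n)$. The sum in \eqref{eq:variance} is at most $d^k\,\E[A_{n-k}]$, so
\[
r_n\le Cd^k+(CkR^{-k})^{1/2}\,r_{n-k}.
\]
Choosing $k$ such that the coefficient of $r_{n-k}$ is at most $1/2$, we see that $(r_n)$ is bounded. For any fixed $k$, Theorem \ref{Thm:mean} gives $\nu_{n-k}(I)/(nR^n)\to\kappa R^{-k}\int_Ih$ uniformly in $I$. Now \eqref{eq:approx} follows from \eqref{eq:variance}.
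\end{proof}

\begin{Lemma}\label{Lem:lower}
For each $\varepsilon>0$ there is $\eta>0$ such that, for all large $n$,
\[
\Prob(A_n<\eta nR^n)\le3\varepsilon\qquad\text{and}\qquad\Prob(B_n<\eta R^n)\le3\varepsilon.
\]
\end{Lemma}

\begin{proof}
Let $y_j$ be the word consisting of $j$ ones, and $x_j:=y_{j-1}2$. Each $y_j$ is principal and has window $\R$. So $I(x_j)=(-\infty,\beta_j)$ with $\beta_j:=X(x_j)-Y(y_j)$, and principal variation search tests $x_j$ with threshold $\beta_j$. By \eqref{eq:Gn}, there is $r$ such that the event $E_j:=\{|\beta_j|\le r\}$ has probability at least $1-\varepsilon$ for all $1\le j\le n$.

Let $\mathcal G_j$ be the $\sigma$-field generated by $X(x_j)$, $X(y_j)$ and the weights below $y_j$. Then $\beta_j$ is $\mathcal G_j$-measurable, and the weights strictly below $x_j$ are independent of $\mathcal G_j$. For the first assertion, say that trial $j$ succeeds if
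\[
[N_{n-j}]_{x_j}((-\infty,-r))\ge\eta_0(n-j)R^{n-j}.
\]
For the second, say that it succeeds if $[T_{n-j}]_{x_j}(\beta_j)\ge\eta_0R^{n-j}$. We apply the Paley--Zygmund inequality, taking first moments from Theorem \ref{Thm:mean} and second moments from Lemmas \ref{Lem:L2} and \ref{Lem:test}(b). Since $h$ is continuous and strictly positive, there are $\eta_0,p\in(0,1)$, not depending on $j$ or $n$, with the following property. If $n-j$ is large, then on $E_j$ the conditional probability of success given $\mathcal G_j$ is at least $p$.

Fix $k$ with $(1-p)^{k/2}\le\varepsilon$, and perform the trials in the order $j=k,\ldots,1$. The events $E_l$ and the outcomes of the trials with $l>j$ are $\mathcal G_j$-measurable. Hence the probability that at least $k/2$ of the $E_j$ occur, while all the corresponding trials fail, is at most $(1-p)^{k/2}$. By Markov's inequality, fewer than $k/2$ of the $E_j$ occur with probability at most $2\varepsilon$. A success on $E_j$ implies $A_n\ge\eta_0(n-k)R^{n-k}$ in the first case and $B_n\ge\eta_0R^{n-k}$ in the second.
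\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:law}]
For fixed $k$, the variable $W_{n,k}$ is a bounded continuous function, not depending on $n$, of $(X(y))_{1\le|y|\le k}$ and $(V(x))_{|x|=k}$. The $V(x)$ are i.i.d.\ with distribution function $F_{n-k}\to F$, and they are independent of these weights. So the law of $W_{n,k}$ converges in the quadratic Wasserstein metric as $n\to\infty$. Since $kR^{-k}\to0$, \eqref{eq:approx} shows that the laws of $A_n/(nR^n)$ form a Cauchy sequence in this complete metric. This gives convergence in distribution together with the first two moments. The mean of the limit is given by Theorem \ref{Thm:mean}, and Lemma \ref{Lem:lower} shows that the limit has no atom at $0$.
\end{proof}

\subsection{Comparison with principal variation search}

\begin{proof}[Proof of Theorem \ref{Thm:PVS}]
For $|x|=k<n$, let
\[
\phi(x):=\sum_{i=2}^d\1_{\{I(xi)\ne\emptyset\}}\,[T_{n-k-1}]_{xi}(\sup I(xi)).
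\]
This is the cost of the tests that $x$ initiates if it is principal. Therefore
\[
B_n=Z_{n,n}+\sum_{k=0}^{n-1}\sum_{|x|=k}\1_{\{x\text{ principal}\}}\,\phi(x).
\]
The window $I(xi)$ is independent of the weights strictly below $xi$. So Lemma \ref{Lem:test}(b) gives $\E[\phi(x)^p]\le d^pC_pR^{p(n-k)}$ for every integer $p\ge1$. With $\rho$ from Proposition \ref{Prop:principal}, choose $p$ so large that $\rho_1:=\rho^{1-1/p}d^{1/p}<R$. H\"older's inequality for the product of $\Prob$ and counting measure yields
\[
\E\Big[\sum_{|x|=k}\1_{\{x\text{ principal}\}}\phi(x)\Big]\le\E[Z_{n,k}]^{1-1/p}\Big(\sum_{|x|=k}\E[\phi(x)^p]\Big)^{1/p}\le C\rho_1^kR^{n-k}.
\]
Summing over $k$, we obtain $\E[B_n]\le C_2R^n$. The lower bound follows from Lemma \ref{Lem:lower} and $B_n\ge1$. By Markov's inequality and Lemma \ref{Lem:lower}, the sequences $\log(A_n/(nR^n))$ and $\log(B_n/R^n)$ are both tight, and hence so is their difference.
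\end{proof}

\begin{Rem}\label{Rem:Scout}
Pearl's Scout \cite{P80} uses no windows. At each position $x$ that it evaluates, it tests the children $xi$, $i\ge2$, with threshold $X(xi)-M(xi)$, and it evaluates $xi$ if and only if $Y(xi)>M(xi)$. Permuting the branches at $x$ preserves both the law of the weights and the value $V(x)$. So the position $i_1\ldots i_k$ is evaluated with probability $1/(i_1\cdots i_k)$, and the expected number of evaluated positions in generation $k$ is $(1+\frac12+\dots+\frac1d)^k$. For $d\ge7$ we have $1+\frac12+\dots+\frac1d<\sqrt d<R$. The preceding proof then shows that the expected cost of Scout is $O(R^n)$.
\end{Rem}

\appendix
\section{Auxiliary results}

Both lemmas are of a standard kind. We prove them in the form in which they are used.

\begin{Lemma}\label{Lem:PF}
Let $b_1,b_2:\R\to(0,\infty)$ be bounded, continuous and increasing. Put $Q:=b_1Pb_2P$ and
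\[
q:=\max\big(b_1(+\infty)b_2(-\infty),\ b_1(-\infty)b_2(+\infty)\big).
\]
\begin{itemize}
\item[(a)] For some $\varepsilon>0$, the kernel $Q(y,z)$ is positive whenever $|y-z|<\varepsilon$. Consequently, if $u\ge0$ is continuous, not identically zero, and $\{Qu>0\}\subseteq\{u>0\}$, then $u>0$ everywhere.
\item[(b)] With $\1_r$ the indicator of $\{|y|>r\}$,
\[
\limsup_{r\to\infty}\|b_1P(b_2\1_r)\|\le q\qquad\text{and}\qquad\limsup_{|y|\to\infty}b_1(y)\,Pb_2(y)\le q.
\]
\item[(c)] Let $\lambda>q$. Suppose that $\psi\in\Leb^\infty$ and $g\in\Leb^1$ are strictly positive, $Q\psi=\lambda\psi$, and $\int g\,Qu=\lambda\int gu$ for all $u\in\Leb^\infty$. Then $\lambda^{-n}Q^n$ converges, in the operator norm of $\Leb^\infty$, to the projection $u\mapsto\psi\int gu\big/\int g\psi$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $Q(y,z)>0$ if and only if $\int f(y+w)f(w+z)\dd w>0$. This integral is a continuous function of $y-z$, and it equals $\int f^2>0$ when $y=z$. Under the stated assumptions, the nonempty open set $\{u>0\}$ therefore contains its own $\varepsilon$-neighbourhood, so it is all of $\R$.

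(b) If $|X|\le r/2$ and $|X-y|>r$, then $y$ and $X-y$ have opposite signs and both exceed $r/2$ in modulus. Then $b_1(y)b_2(X-y)\le q+o(1)$ as $r\to\infty$, uniformly in $y$. Since $\Prob(|X|>r/2)\to0$, the first bound follows. The second follows from dominated convergence.

(c) The image of the unit ball of $\Leb^\infty$ under $P(1-\1_r)$ is equicontinuous and is dominated by $\Prob(|X-y|\le r)$, which vanishes as $|y|\to\infty$. So this operator is compact. By (b), the essential spectral radius of $Q$ on complex $\Leb^\infty$ is at most $q$. Every spectral value $\mu$ with $|\mu|\ge\lambda$ is therefore an isolated eigenvalue of finite algebraic multiplicity.

Let $Qu=\mu u$ with $u\ne0$ and $|\mu|\ge\lambda$. Then $u$ has a continuous version, and $|\mu||u|\le Q|u|$. Integration against $g$ shows that $|\mu|=\lambda$ and that $\lambda|u|=|Qu|=Q|u|$ everywhere. By (a), $u$ has no zero. Equality in the triangle inequality forces the argument of $u$ to be locally constant, hence constant. So $\mu=\lambda$. As no eigenfunction has a zero, the eigenspace is spanned by $\psi$. The equation $(Q-\lambda)v=\psi$ has no solution, because $\int g\psi>0$. Thus $\lambda$ is algebraically simple, and the rest of the spectrum lies in a disc of smaller radius. Hence $\lambda^{-n}Q^n$ converges to a projection onto the span of $\psi$. This projection preserves $\int gu$, which identifies it.
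\end{proof}

\begin{Lemma}\label{Lem:products}
Let $Q,Q_1,\ldots,Q_j$ be bounded operators on a Banach space, and assume that $C_0:=\sup_{i\ge0}\|Q^i\|<\infty$. Then
\[
\|Q_1\cdots Q_j-Q^j\|\le C_0\Big(\exp\Big(C_0\sum_{i=1}^j\|Q_i-Q\|\Big)-1\Big).
\]
\end{Lemma}

\begin{proof}
Write $Q_i=Q+(Q_i-Q)$ and expand the product. A term with $r\ge1$ differences contains $r+1$ powers of $Q$, some possibly trivial. Its norm is at most $C_0^{r+1}$ times the product of the norms of these differences. The sum of these bounds is $C_0\big(\prod_i(1+C_0\|Q_i-Q\|)-1\big)$.
\end{proof}

\end{document}
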